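\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\G}{{\cal G}}
\newcommand{\A}{{\cal A}}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}

\begin{document}
\title{The Quicksort process via conditional expectations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ragab and Roesler proved that the normalized cost of Quicksort on the fly converges
to a process with cadlag paths. We give a short proof. The limit is a single uniformly
convergent series. Up to a negligible term, the cost for $n$ keys is a centered
conditional expectation of this limit, given the relative order of the keys.
Martingale convergence finishes the proof. The same identity also gives almost sure
convergence in the Skorokhod metric.
\end{abstract}

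AMS-classification: Primary 60 F 17, Secondary 68 P 10, 60 G 42

{\it Keywords and phrases:\/} Quicksort, Partial Quicksort, running time analysis,
martingale, order statistics, cadlag functions

\section{Introduction}
Two classical arguments show that the number of comparisons of Quicksort \cite{Hoare}
has a limit law. R\'egnier \cite{Regnier} found a martingale, and R\"osler
\cite{Roesler91} found a contraction whose fixed point is the limit. Mart\'{\i}nez
\cite{Mar} introduced Partial Quicksort, which sorts only the $l$ smallest of $n$ keys,
and computed its mean cost. The one dimensional limit laws are due to Mart\'{\i}nez and
R\"osler \cite{MarRoe}.

Ragab and Roesler \cite{RagRoe}, see also \cite{Ragab}, let $l$ run as a time parameter.
They constructed a limit with cadlag paths, the Quicksort process, and proved the
convergence of all finite dimensional distributions. We reprove both results.
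The idea is that a reordering of the first $n$ keys of an infinite input changes the
limit process, evaluated at one of these keys, only through a finite sum of interval
lengths. Given the order of the keys, the mean of this sum is essentially the number of
comparisons divided by $n+1$.

Section 2 sets up the intervals, section 3 constructs the limit and section 4 proves
the convergence. We first give the precise statements.

Quicksort on the fly compares a pivot with all other keys of a list, splits the list
into the smaller and the larger keys, and always works on the leftmost unfinished list.
Let $X(n,l)$ be the number of comparisons spent on $n$ keys until the $l$-th smallest
is returned. With $X(n,0)=0$ for $n\ge0$, the distribution of $X(n,\cdot)$, $n\ge1$, is
determined by
\begin{equation}\label{rec}
(X(n,l))_{l=1}^n\stackrel{\cal D}{=}
\Big(n-1+X^1\big(I-1,l\wedge(I-1)\big)+X^2\big(n-I,(l-I)^+\big)\Big)_{l=1}^n .
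\end{equation}
Here $I,X^1,X^2$ are independent, the rank $I$ of the pivot is uniform on
$\{1,\ldots,n\}$, and $X^i(j,\cdot)$ is distributed as $X(j,\cdot)$. The normalized
process is
$$Y_n(t):=\frac{X(n,\lfloor nt\rfloor)-EX(n,\lfloor nt\rfloor)}{n},\qquad t\in[0,1].$$

Put $g(x):=2x\ln x$, $g(0):=0$. For $0<u<1$ let $C(u):=1+g(u)+g(1-u)$ and
\begin{equation}\label{cost}
C(t,u):=\begin{cases}
0,& t<0,\\
2u-1+g(u)+g(1-t)-g(u-t),& 0\le t<u,\\
C(u),& t\ge u.
\end{cases}
\end{equation}
For $t\in[0,1]$ this is the cost function of \cite{RagRoe}. Let $D$ be the space of
cadlag functions on $[0,1]$, and let $V=\{1,2\}^*$ be the binary tree with root
$\emptyset$. The two theorems of Ragab and Roesler read as follows.

\begin{Theorem}\label{T1}
Given iid random variables (rvs) $U^v$, $v\in V$, uniform on $(0,1)$, there are
identically distributed $D$-valued rvs $Y^v$ such that a.s., for all $v\in V$ and
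$t\in[0,1]$,
\begin{equation}\label{fix}
\begin{split}
Y^v(t)={}&C(t,U^v)+\1_{t<U^v}\,U^vY^{v1}\Big(\frac t{U^v}\Big)\\
&+\1_{t\ge U^v}\Big(U^vY^{v1}(1)+(1-U^v)Y^{v2}\Big(\frac{t-U^v}{1-U^v}\Big)\Big).
\end{split}
\end{equation}
\end{Theorem}

We check in section 3 that our solution $Y=Y^\emptyset$ is the Quicksort process of
\cite{RagRoe}.

\begin{Theorem}\label{T2}
For all $t_1,\ldots,t_k\in(0,1]$ the vector $(Y_n(t_1),\ldots,Y_n(t_k))$ converges in
distribution to $(Y(t_1),\ldots,Y(t_k))$.
\end{Theorem}

As in \cite{RagRoe}, this follows from $L_2$-convergence of a version of $Y_n$
(Theorem \ref{L2}). Their version takes the pivot ranks $\lceil nU^v\rceil$, while ours
sorts the first $n$ terms of one iid sequence.

The proof in \cite{RagRoe} expands both $Y_n$ and $Y$ over the tree, bounds the tails
uniformly in $n$ and compares the expansions term by term. It relies on the formula of
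Mart\'{\i}nez for $EX(n,l)$, on the asymptotics of the resulting discrete cost function
and on the limit theorem for ordinary Quicksort. None of this is needed here. We
neither compute nor estimate a mean or a variance of $X(n,l)$, and ordinary Quicksort
comes out as the case $t=1$.

The closest earlier work in method is Gr\"ubel \cite{Gruebel}. He obtains strong limit
theorems for the path length and other functionals of search trees by projecting a
functional of the limit tree on the natural filtration. We follow this strategy, and
the formula (\ref{length}) below is in his paper. For ordinary Quicksort the martingale
is R\'egnier's and the series is R\"osler's. Bindjeme and Fill \cite{BinFil} showed that
for iid keys the two limits agree, and they write the terms of the series in the
telescoping form that is the case $t=1$ of (\ref{tele}). Nested intervals were used for
Find by Gr\"ubel and R\"osler \cite{GruRoe}, and the passage between ranks and values by
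Fill and Nakama \cite{FilNak}. We add the telescoping form for all $t$, and the
observation that at an order statistic the remainder is independent of the ranks, so
that it never has to be calculated.

Almost sure convergence to the Quicksort process in the Skorokhod metric is a later
theorem of Roesler \cite{Roesler20}. We know that paper only by its abstract, and
claim no novelty for the statement. Theorem \ref{Sk} derives this convergence from our
identity. It is not used for Theorems \ref{T1} and \ref{T2}.

\section{The Splitting Process}
Let $U^v$, $v\in V$, be iid and uniform on $(0,1)$. Define intervals $J_v=[a_v,b_v)$
with lengths $L_v$ and splitting points $x_v$ by
$$J_\emptyset=[0,1),\qquad x_v=a_v+U^vL_v,\qquad J_{v1}=[a_v,x_v),\qquad J_{v2}=[x_v,b_v).$$
The intervals of generation $V_m=\{1,2\}^m$ form a partition of $[0,1)$. They are
measurable for the $\sigma$-field $\A_m$ generated by the $U^v$ with $|v|<m$. Since
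$E(U^v)^2=E(1-U^v)^2=1/3$,
\begin{equation}\label{squares}
E\sum_{v\in V_m}L_v^2=(2/3)^m .
\end{equation}
In particular the decreasing sequence $\max_{v\in V_m}L_v$ tends to $0$ a.s.

A finite tree is a finite set $T\subset V$ containing the root and all ancestors of
its members. Its boundary $\partial T$ consists of the vertices outside $T$ with parent
in $T$.

\medskip
{\bf The keys.} Let $\xi_1,\xi_2,\ldots$ be iid and uniform on $(0,1)$. Split every
interval $J_v$ at the first key that falls into its interior. The resulting ratios
$U^v$ are iid and uniform. Indeed, given $\xi_1$ and the sides of $\xi_1$ on which the
later keys fall, these keys are independent and uniform on their sides. So the two
subsequences, rescaled to $(0,1)$, are iid uniform sequences, independent of each
other and of $U^\emptyset=\xi_1$. Now iterate.

Fix $n$. Let $s_1<\ldots<s_n$ be the ordered values of $\xi_1,\ldots,\xi_n$, and put
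$s_0=0$, $s_{n+1}=1$. We call the intervals $[s_i,s_{i+1})$ the gaps. Let $T_n$ be the
set of vertices $v$ with $x_v\in\{\xi_1,\ldots,\xi_n\}$. Each new key splits the gap into
which it falls. By induction, $T_n$ is therefore a tree with $n$ vertices, and the
$J_v$, $v\in\partial T_n$, are the gaps. The relative order of the keys generates the
increasing $\sigma$-fields
$$\G_n:=\sigma(\{\xi_i<\xi_j\}:\ i,j\le n).$$

\medskip
{\bf The algorithm.} Run Quicksort on the fly on $\xi_1,\ldots,\xi_n$, taking the
earliest key of each list as its pivot. The list at $v$ consists of those of the $n$
keys that lie in $(a_v,b_v)$. Let $n_v$ be their number. The list is nonempty exactly
for $v\in T_n$, and then its pivot is $x_v$. When $s_l$ is returned, the lists treated
so far are those containing a key $\le s_l$. Hence, for $1\le l\le n$,
\begin{equation}\label{X}
X(n,l)=\sum_{v\in T_{n,l}}(n_v-1),\qquad T_{n,l}:=\{v\in T_n:\ a_v\le s_{l-1}\}.
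\end{equation}
These rvs satisfy (\ref{rec}). To see this, separate the root from the two subtrees.
The rank of $\xi_1$ is uniform, and given this rank the two sublists are in independent
uniformly random orders.

\medskip
{\bf Standard facts.} We use the following textbook results.
\begin{itemize}
\item[(a)] Doob's inequality: if $M$ is the largest absolute partial sum of independent
centered rvs $\eta_1,\ldots,\eta_k$, then $EM^2\le4\sum_iE\eta_i^2$.
\item[(b)] The Glivenko--Cantelli theorem: a.s.\ the empirical distribution function of
$\xi_1,\ldots,\xi_n$ tends uniformly on $[0,1]$ to the identity. Thus
$\max_{i\le n}|s_i-i/n|\to0$ and $n_v/n\to L_v$ a.s.
\item[(c)] The order statistics have means $Es_i=i/(n+1)$ and are independent of the
ranks. Thus $(s_1,\ldots,s_n,\xi_{n+1},\xi_{n+2},\ldots)$ is independent of $\G_n$.
\item[(d)] L\'evy's martingale convergence theorem: if $Z\in L_2$ is a.s.\ equal to a
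$\sigma(\bigcup_n\G_n)$-measurable rv, then $E(Z\mid\G_n)\to Z$ a.s.\ and in $L_2$.
This applies to every square integrable function of the keys, since
$\xi_k=\lim_n\frac1n\#\{i\le n:\xi_i<\xi_k\}$ a.s.\ by (b).
\end{itemize}

\section{The Quicksort Process}
This section uses only the iid family $U^v$, not the keys. For $t\in\R$ put
$$c_v(t):=L_v\,C\Big(\frac{t-a_v}{L_v},U^v\Big),\qquad S_m:=\sum_{v\in V_m}c_v .$$
The function $c_v$ is cadlag and can jump only at $a_v$ and $x_v$. It equals $0$ to the
left of $J_v$ and $L_vC(U^v)$ to the right of $J_v$. We need $|C|\le3$ and
$EC(t,U^v)=0$ for all $t$. This is elementary calculus and is checked in
Proposition \ref{calc}.

\begin{Theorem}\label{exist}
The series $Y:=\sum_{m\ge0}S_m$ converges a.s.\ uniformly, and $\|Y\|_\infty\in L_2$.
The paths of $Y$ are cadlag and can jump only at $0$ and at the points $x_v$, and
$EY(t)=0$ for all $t$. Let $Y^v$ be built in the same way from $(U^{vw})_{w\in V}$.
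Then a.s., for all finite trees $T$ and all $t\in\R$,
\begin{equation}\label{cut}
Y(t)=\sum_{v\in T}c_v(t)+\sum_{v\in\partial T}L_vY^v\Big(\frac{t-a_v}{L_v}\Big).
\end{equation}
\end{Theorem}
Proof: Order $V_m$ from left to right. Let $M$ be the largest absolute partial sum of
the rvs $L_vC(U^v)$, $v\in V_m$. Every value $S_m(t)$ is such a partial sum, possibly
empty, plus at most one further term, that of the interval containing $t$. Therefore
$$\|S_m\|_\infty\le M+3\Big(\sum_{v\in V_m}L_v^2\Big)^{1/2}.$$
Given $\A_m$, the rvs $L_vC(U^v)$ are independent and centered. So (a) gives
$E(M^2\mid\A_m)\le36\sum_{v\in V_m}L_v^2$, and by (\ref{squares})
$$\big\|\,\|S_m\|_\infty\big\|_2\le9\,(2/3)^{m/2}.$$
Hence $\sum_m\|S_m\|_\infty\in L_2$. The path properties pass from the $c_v$ to the
uniform limit, and $EY(t)=0$ because $E(S_m(t)\mid\A_m)=0$.

The affine map from $J_v$ onto $[0,1)$ carries the intervals $J_{vw}$ to those built
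from $(U^{vw})_w$. So the terms $c_{vw}(t)$, $w\in V$, summed by generations, give
$L_vY^v((t-a_v)/L_v)$. This is (\ref{cut}). \hfill q.e.d.

\medskip
Proof of Theorem \ref{T1}: Every $Y^v$ vanishes on $(-\infty,0)$ and is constant on
$[1,\infty)$. So (\ref{cut}) for $T=\{\emptyset\}$ is (\ref{fix}) at the root. Apply this
to each of the countably many families $(U^{vw})_w$. \hfill q.e.d.

\medskip
{\bf Remark 1:} $Y$ is the process of \cite{RagRoe}. That process is defined as the
limit of the iterates $R_m^\emptyset$ of (\ref{fix}), started from $R_0^v=0$, where the
term $Y^{v1}(1)$ is held fixed at the Quicksort series $Q^{v1}$. Here
$Q=\sum_m\sum_{v\in V_m}L_vC(U^v)$, and $Q^v$ is its copy below $v$. Thus $Q^v=Y^v(1)$ by
definition. Subtracting the iteration from (\ref{fix}) gives, on $[0,1]$,
$$\|Y-R^\emptyset_m\|_\infty\le\max_{v\in V_m}L_v\|Y^v\|_\infty .$$
The second moment of the right side is at most $(2/3)^mE\|Y\|_\infty^2\to0$.

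\medskip
{\bf Remark 2:} Higher moments are not needed below, but follow in the same way. For
$p\ge2$ the inequalities of Doob and Marcinkiewicz--Zygmund replace (a) by
$EM^p\le K_pE(\sum_i\eta_i^2)^{p/2}$. As $\sum_{v\in V_m}L_v^2\le1$, we get
$E\|S_m\|_\infty^p=O((2/3)^m)$, so $\|Y\|_\infty\in L_p$. With $U=U^\emptyset$,
equation (\ref{fix}) gives
$\|Y\|_\infty\le3+U|Q^1|+\max(U\|Y^1\|_\infty,(1-U)\|Y^2\|_\infty)$. Bounding the $p$-th
power of the maximum by the sum of the $p$-th powers, as in \cite{RagRoe}, yields their
estimate with $3$ in place of $8$:
$$\big\|\,\|Y\|_\infty\big\|_p\le\frac{3+(p+1)^{-1/p}\|Q\|_p}{1-(2/(p+1))^{1/p}},\qquad p>1.$$

\section{Convergence of the discrete Quicksort process}
From now on $Y$ and $Y_n$ are built from the same keys. For an interval $J=[a,b)$ put
$$h_t(J):=\1_{t\ge a}\,g(b-a)+\1_{t\in J}\,\big(2(b-t)-g(b-t)\big).$$
Inserting the definitions, see Proposition \ref{calc}, shows that for all $t$
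\begin{equation}\label{tele}
c_v(t)=L_v\1_{t\ge a_v}+h_t(J_{v1})+h_t(J_{v2})-h_t(J_v).
\end{equation}

\begin{Proposition}\label{proj}
For $1\le l\le n$ there is a constant $\kappa(n,l)$ such that
$$Z_{n,l}:=E\big(Y(s_{l-1})\mid\G_n\big)=\frac{X(n,l)+2|T_{n,l}|}{n+1}+\kappa(n,l).$$
\end{Proposition}
Proof: Take $T=T_n$ and $t=s_{l-1}$ in (\ref{cut}) and insert (\ref{tele}). The
$h$-terms telescope, so $Y(s_{l-1})=\sum_{v\in T_{n,l}}L_v+W$ with
$$W=\sum_{v\in\partial T_n}\Big(h_t(J_v)+L_vY^v\Big(\frac{t-a_v}{L_v}\Big)\Big)-h_t(J_\emptyset).$$
The rv $W$ is integrable, because $Y(s_{l-1})$ is.

$\bullet$ $W$ is independent of $\G_n$.

The sum runs over the gaps. The process $Y^v$ of a gap is determined by the way the
later keys $\xi_{n+1},\xi_{n+2},\ldots$ split this gap, whatever the position $v$ of the
gap in the tree. So $W$ is a function of $s_1,\ldots,s_n$ and the later keys, and (c)
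applies.

$\bullet$ On the event $\{v\in T_n\}$,
\begin{equation}\label{length}
E(L_v\mid\G_n)=\frac{n_v+1}{n+1}.
\end{equation}

Indeed, $J_v=[s_i,s_j)$ with $\G_n$-measurable indices $i,j$ and $j-i=n_v+1$. Apply (c).

The set $T_{n,l}$ is $\G_n$-measurable. Sum (\ref{length}) over it, compare with
(\ref{X}) and put $\kappa(n,l)=EW$. \hfill q.e.d.

\begin{Theorem}\label{L2}
If $1\le l_n\le n$ and $l_n/n\to t\in[0,1]$, then $\|Y_n(l_n/n)-Y(t)\|_2\to0$.
\end{Theorem}
Proof: Let $\delta_n:=\max_{1\le l\le n}\big||T_{n,l}|-l\big|/n\le1$. Subtracting the
means in Proposition \ref{proj} removes $\kappa$ and gives, for all $1\le l\le n$,
\begin{equation}\label{error}
\Big|\frac n{n+1}Y_n\Big(\frac ln\Big)-(Z_{n,l}-EZ_{n,l})\Big|\le2(\delta_n+E\delta_n).
\end{equation}

$\bullet$ $\delta_n\to0$ a.s., and hence in $L_2$.

The set $T_{n,l}$ contains the $l$ vertices with pivots $s_1,\ldots,s_l$. Every other
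member $v$ has $a_v<s_l<x_v$, so $s_l\in J_v$. At most $m$ of these have $|v|<m$. The
remaining ones have distinct pivots in the list of a single $w\in V_m$. Thus
$n\delta_n\le m+\max_{w\in V_m}n_w$, and $\limsup_n\delta_n\le\max_{w\in V_m}L_w$ by (b).
Let $m\to\infty$.

$\bullet$ $Z_{n,l_n}\to Y(t)$ in $L_2$, and hence $EZ_{n,l_n}\to EY(t)=0$.

Almost surely $t$ is not a key, so that $Y$, restricted to $[0,1]$, is continuous at
$t$. By (b), $Y(s_{l_n-1})\to Y(t)$ a.s. This holds also in $L_2$, as $\|Y\|_\infty$
dominates. Conditional expectation contracts the $L_2$-norm, so by (d)
$$\|Z_{n,l_n}-Y(t)\|_2\le\|Y(s_{l_n-1})-Y(t)\|_2+\|E(Y(t)\mid\G_n)-Y(t)\|_2\to0 .$$

The two claims and (\ref{error}) prove the theorem. \hfill q.e.d.

\begin{Corollary}
For $t_1,\ldots,t_k\in(0,1]$ the vector $(Y_n(t_i))_{i\le k}$ converges in $L_2$ to
$(Y(t_i))_{i\le k}$. In particular Theorem \ref{T2} holds.
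\end{Corollary}
Proof: Take $l_n=\lfloor nt_i\rfloor$, which is at least $1$ for large $n$. \hfill q.e.d.

\medskip
The point $0$ must be left out, since $Y_n(0)=0$ while $E(Y(0)\mid\xi_1)=2\xi_1-1$.
A shift by one step removes this defect. Put $\widetilde Y_n(t):=Y_n(l/n)$ for
$(l-1)/n\le t<l/n$ and $\widetilde Y_n(1):=Y_n(1)$. Recall that $f_n\to f$ in the
Skorokhod metric if $\|f_n-f\circ\lambda_n\|_\infty\to0$ and
$\|\lambda_n-\mathrm{id}\|_\infty\to0$ for some increasing bijections $\lambda_n$ of
$[0,1]$.

\begin{Theorem}\label{Sk}
Almost surely $\widetilde Y_n\to Y$ in the Skorokhod metric on $D$.
\end{Theorem}
Proof: Let $\omega_m\le2\|Y\|_\infty$ be the largest oscillation of $Y$ on a gap of the
first $m$ keys.

$\bullet$ $\omega_m\to0$ a.s.

Each $c_v$ is uniformly continuous on each of $[0,a_v)$, $[a_v,x_v)$ and $[x_v,1)$. For
large $m$ every gap lies in one of these sets, and the largest gap length tends to $0$.
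So the claim holds for $c_v$ in place of $Y$. It passes to finite sums and uniform
limits.

$\bullet$ $\max_l|Z_{n,l}-Y(s_{l-1})|\to0$ a.s.

We adapt the usual proof of dominated convergence under increasing $\sigma$-fields
\cite{BlaDub}. Let $m\le n$ and $\xi_0:=0$. Let $\xi_K$ be the largest of
$\xi_0,\ldots,\xi_m$ not exceeding $s_{l-1}$. The index $K$ is $\G_n$-measurable and
$|Y(s_{l-1})-Y(\xi_K)|\le\omega_m$. Therefore
$$|Z_{n,l}-Y(s_{l-1})|\le E(\omega_m\mid\G_n)+\omega_m
+\max_{0\le k\le m}|E(Y(\xi_k)\mid\G_n)-Y(\xi_k)| .$$
The right side does not depend on $l$ and tends a.s.\ to $2\omega_m$ by (d). Let
$m\to\infty$.

$\bullet$ $\max_l|EZ_{n,l}|\to0$.

Let $l_n$ attain the maximum. Every subsequence has a further subsequence along which
$l_n/n$ converges. Along it $EZ_{n,l_n}\to0$, by the proof of Theorem \ref{L2}.

Now (\ref{error}) gives $\max_{1\le l\le n}|Y_n(l/n)-Y(s_{l-1})|\to0$ a.s. Let
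$\lambda_n$ interpolate linearly between the values $\lambda_n(i/n)=s_i$, $0\le i<n$,
and $\lambda_n(1)=1$. By (b) it tends uniformly to the identity. For $l<n$ and
$(l-1)/n\le t<l/n$ we have $|Y(\lambda_n(t))-Y(s_{l-1})|\le\omega_n$. For $l=n$ and
$(n-1)/n\le t\le1$ this difference is at most the oscillation of $Y$ on $[s_{n-1},1]$,
which tends to $0$ because $Y$ is continuous at $1$. \hfill q.e.d.

\medskip
It remains to verify the deterministic facts on the cost function used above.

\begin{Proposition}\label{calc}
For all $t\in\R$ we have $|C(t,\cdot)|\le3$ and $\int_0^1C(t,u)\,du=0$. For $a<x<b$ and
$L=b-a$,
$$L\,C\Big(\frac{t-a}L,\frac{x-a}L\Big)=L\1_{t\ge a}+h_t([a,x))+h_t([x,b))-h_t([a,b)).$$
\end{Proposition}
Proof: The bound follows from $-1\le g\le0$ on $[0,1]$. For the integral we may assume
$0\le t\le1$. With $r=1-t$,
$$C(t,u)=C(u)+\1_{u>t}\big(2(u-1)+g(r)-g(1-u)-g(u-t)\big).$$
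The two summands have the integrals $1+2\int_0^1g$ and $-r^2+rg(r)-2\int_0^rg$. Both
vanish, since $2\int_0^yg=yg(y)-y^2$.

For the last identity use $Lg(y/L)=g(y)-2y\ln L$. If $t<a$, both sides are $0$. If
$t\ge x$, both sides are $L+g(x-a)+g(b-x)-g(L)$. If $a\le t<x$, put
$G=g(x-a)+g(b-t)-g(x-t)-g(L)$. The left side is $2(x-a)-L+G$ and the right side is
$L-2(b-x)+G$, and these are equal. \hfill q.e.d.

\end{document}
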